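\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}

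\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Reversible primes in almost all bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime number is reversible in base $b$ if its digits, read backwards, again form a prime number. We prove the conjectured asymptotic formula for the number of reversible primes with $\lambda$ digits, for almost all bases $b$ and simultaneously for all $2\le\lambda\le(\log b)^{1/3}/\log\log b$. We also show that almost every prime $p$ is reversible in some base $b\le\exp((\log p)^{3/4+o(1)})$. Both results follow from a mixing theorem valid for arbitrary bounded sequences: on average over the base, an integer and its reverse are correlated only through their residues modulo $b^2-1$. The case of a fixed base remains open.
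\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

The integer $b\ge2$ is the base, the integer $\lambda\ge2$ is the number of digits, and $d=\lambda-1$. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute, except for a possible dependence on a parameter $A$ when one is present. In particular they never depend on $b$ or $\lambda$.

The letters $p$ and $q$ are reserved for prime numbers. The functions of von Mangoldt, M\"obius and Euler are $\Lambda$, $\mu$ and $\varphi$, with $\Lambda(0)=\mu(0)=0$, and $\omega(r)$ is the number of distinct prime factors of $r$.

For $x\in\R$ we put $\e(x)=\exp(2\pi ix)$, and $\norm{x}$ is the distance from $x$ to $\Z$. The Ramanujan sum is $c_r(n)=\sum^*_{a\bmod r}\e(an/r)$, where the star means that $\gcd(a,r)=1$. For $G\in\ell^2(\Z)$ we write
\[
  \norm{G}_2^2=\sum_n\abs{G(n)}^2,\qquad
  \widehat G(\vartheta)=\sum_nG(n)\e(-\vartheta n).
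\]

\section{Introduction}

Problems which ask for two related integers to be prime, such as the Goldbach and twin prime conjectures, have classically been approached in two ways. In the first, which goes back to Brun, R\'enyi and Chen, primes are replaced by almost primes. In the second, due to Chudakov, van der Corput and Estermann, both integers are kept prime and the conjectured asymptotic formula is proved for almost all values of a parameter (see \cite[Chapter~3]{Vaughan}).

Much is now known about the digits of a single prime, through the work of Mauduit and Rivat \cite{MR} on their sum, of Bourgain \cite{Bourgain} and Swaenepoel \cite{Swaenepoel} on prescribed digits, and of Maynard \cite{Maynard} on missing digits. The best known digital problem involving two primes is that of the \emph{reversible primes}, such as $13$ and $31$, or $1009$ and $9001$, in base $10$. So far it has been studied by the first approach. The purpose of this paper is to carry out the second, the parameter being the base.

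\begin{definition}
  Let $0\le n<b^\lambda$ and write $n=\sum_{j=0}^{\lambda-1}\varepsilon_j(n)b^j$ with $\varepsilon_j(n)\in\{0,\ldots,b-1\}$. The reverse of $n$ is
  \[
    R_b(n)=R_{b,\lambda}(n)=\sum_{j=0}^{\lambda-1}\varepsilon_j(n)\,b^{\lambda-1-j}.
  \]
  The number of reversible primes with $\lambda$ digits in base $b$ is
  \[
    \Theta(b,\lambda)=\abs{\{b^{\lambda-1}\le p<b^\lambda:\ R_{b,\lambda}(p)\text{ is prime}\}}.
  \]
\end{definition}

The map $R_b$ is an involution of $\{0,\ldots,b^\lambda-1\}$, and it satisfies
\begin{equation}\label{eq:congruence}
  R_b(n)\equiv b^{\lambda-1}n \bmod (b^2-1).
\end{equation}
Modulo a prime not dividing $b^2-1$, the integers $n$ and $R_b(n)$ are independent linear forms in the digits. The Hardy--Littlewood heuristic therefore predicts that
\begin{equation}\label{eq:conjecture}
  \Theta(b,\lambda)\sim\fS(b)\,\frac{b^\lambda}{(\log b^\lambda)^2},
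  \qquad\text{where}\qquad
  \fS(b)=\frac{b^2-1}{\varphi(b^2-1)}.
\end{equation}

For $b=2$, Dartyge, Martin, Rivat, Shparlinski and Swaenepoel \cite{DMRSS} conjectured a formula of this shape and proved an upper bound of the predicted order. Dartyge, Rivat and Swaenepoel \cite{DRS} extended the upper bound to every fixed base. They also proved that infinitely many primes have a reverse with at most $\Omega_b$ prime factors, where $\Omega_2=228$, $\Omega_{10}=1378$ and $\Omega_b\ll b^2$. Reversed primes in arithmetic progressions are treated in \cite{DRS} and by Bhowmik and Suzuki \cite{BS1,BS2}, squarefree reversed primes by Chourasiya and Johnston \cite{CJ}, and sums of primes and reversed primes by Harm and Johnston \cite{HJ}. With a growing base, Irving \cite{Irving} found three-digit palindromes with exactly two prime factors. None of these results produces a prime whose reverse is prime. As far as we know, it had not been shown that there are reversible primes with arbitrarily many digits, even with a free choice of the base.

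Our main result is that \eqref{eq:conjecture} holds in almost all bases.

\begin{theorem}\label{thm:asymptotic}
  Let $x\ge16$ and $L\ge2$. For all bases $b\le x$, with at most
  \[
    O\left(L^3\,\frac{x\log\log x}{\log x}\right)
  \]
  exceptions, we have for every integer $2\le\lambda\le L$
  \begin{equation}\label{eq:asymptotic}
    \Theta(b,\lambda)=\fS(b)\,\frac{b^\lambda}{(\log b^\lambda)^2}
    \left(1+O\left(\frac{\log\log b^\lambda}{\log b^\lambda}\right)\right).
  \end{equation}
  In particular there is a set of bases $b$ of natural density $1$ on which \eqref{eq:asymptotic} holds for all $2\le\lambda\le(\log b)^{1/3}/\log\log b$.
\end{theorem}

There are at most $b^{\lceil\lambda/2\rceil}\le b^{2\lambda/3}$ palindromes with $\lambda$ digits, so \eqref{eq:asymptotic} is unchanged if one requires $R_b(p)\ne p$. We may also fix the prime and look for the base.

\begin{theorem}\label{thm:almost-all-primes}
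  Let $A>0$, $x\ge16$ and $2\le\lambda\le(\log x)^{1/4}/\log\log x$. For all primes $p\le x$, with at most $O_A(x(\log x)^{-A})$ exceptions, there is a base $b\le2x^{1/\lambda}$ in which $p$ has exactly $\lambda$ digits and its reverse is a prime different from $p$.
\end{theorem}

With the largest admissible $\lambda$, this shows that almost every prime $p$ is reversible in a base $b\le\exp((\log p)^{3/4+o(1)})$.

In fact one of the two primality conditions may be replaced by any condition which does not depend on $b$.

\begin{theorem}\label{thm:arbitrary}
  Let $A>0$, $x\ge16$, $L\ge2$, and let $(F(n))_{n\ge0}$ be complex numbers with $\abs{F(n)}\le\log(n+3)$. For all bases $b\le x$, with at most $O_A(L^3x\log\log x/\log x)$ exceptions, we have for every integer $2\le\lambda\le L$
  \begin{equation}\label{eq:arbitrary-Lambda}
    \Biggl|\sum_{0\le n<b^\lambda}F(n)\Lambda(R_b(n))
    -\fS(b)\sum_{\substack{0\le n<b^\lambda\\ \gcd(n,b^2-1)=1}}F(n)\Biggr|
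    \le\frac{b^\lambda}{(\log b^\lambda)^A}
  \end{equation}
  and
  \begin{equation}\label{eq:arbitrary-mu}
    \Biggl|\sum_{0\le n<b^\lambda}F(n)\mu(R_b(n))\Biggr|\le\frac{b^\lambda}{(\log b^\lambda)^A}.
  \end{equation}
\end{theorem}

For $F=\mu$, the bound \eqref{eq:arbitrary-mu} is an analogue of the two-point Chowla conjecture. For $F=\Lambda$, it says that the M\"obius function cancels along the reversed primes.

These three theorems rest on a statement which contains no arithmetic function.

\begin{notation}\label{notation:main}
  For $F,G:\Z\to\C$ and $Q\ge1$ let
  \begin{align*}
    S_b(F,G)&=\sum_{0\le n<b^\lambda}F(n)\,G(R_b(n)),\\
    T_b(F,G;Q)&=\frac1{b^\lambda}\sum_{0\le m,n<b^\lambda}F(n)\,G(m)
    \sum_{\substack{r\mid b^2-1\\ r\le Q}}c_r(m-b^{\lambda-1}n).
  \end{align*}
  For a real number $B\ge2$ let
  \[
    \cI=\{b\in\Z:\ B<b\le(1+1/\lambda)B\},\qquad N=\ceil{3B^\lambda},
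  \]
  so that $N/4\le B^\lambda<b^\lambda\le N$ for $b\in\cI$. Let $\cB(y)$ be the set of the $b\in\cI$ such that $b-1$ has a prime factor $q$ with $y<q\le B^{1/(1000\lambda^3)}$.
\end{notation}

Without the restriction $r\le Q$, the sum over $r$ would be $b^2-1$ times the indicator function of $m\equiv b^{\lambda-1}n\bmod(b^2-1)$. Thus $T_b$ models the value that $S_b$ would take if $R_b$ were a random map subject to \eqref{eq:congruence}.

\begin{theorem}\label{thm:mixing}
  There are absolute constants $c>0$ and $C\ge1$ with the following property. For $\lambda\ge2$, $B\ge2$, $Q\ge\lambda^C$ and any functions $F,G:\Z\to\C$ bounded by $1$, we have
  \[
    \sum_{b\in\cB(Q^C)}\abs{S_b(F,G)-T_b(F,G;Q)}\ll Q^{-c}\,BN\log B.
  \]
\end{theorem}

\begin{remark}
  We do not prove that any single base has infinitely many reversible primes. Our bases grow with the number of digits, whereas in \cite{DRS} the base is fixed and $\lambda\to\infty$, so neither set of results contains the other. The constants in Theorems~\ref{thm:asymptotic}--\ref{thm:arbitrary} are ineffective, since the Siegel--Walfisz theorem is used.
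\end{remark}

\section{Description of the proof}

Theorem~\ref{thm:mixing} is an expansion property of the graph which joins $n$ to $R_b(n)$ for $b\in\cI$. This graph has about $B^\lambda$ vertices and degree at most $B$. It is not invariant under translations, so the Fourier argument which settles the Goldbach problem on average does not apply directly.

We write $b=1+qu$ with $q$ a small prime, and we first fix $u$. An integer is then the value at $X=u$ of a polynomial of degree at most $d$, and reversal in base $b$ is induced by a linear map $\rho_q$ on such polynomials. Two facts make this family of bases tractable.

The first is proved in Section~\ref{section:carry}. If we translate $n$ by $\Delta(u)$, where $\Delta$ is a polynomial with small coefficients, then $R_b(n)$ is translated by $(\rho_q\Delta)(u)$, up to carries which depend only on $\Delta$ modulo $q^d$. For a random $\Delta$, the carries attached to distinct primes $q$ are almost independent.

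The second is that the maps $\rho_q$ lie in an infinite dihedral group. As a result, the balls of a suitable lift of the graph grow slowly with their radius.

In Section~\ref{section:average-q} we combine these facts by the trace method. We find that, for most $q$, the map $R_b$ may be replaced by its average over the carries. This average smooths $G$ in the directions $u(b+1)b^i$ with $0\le i<d$. In Section~\ref{section:average-u} we let $u$ vary, and we show that only the major arc frequencies of $G$ survive the smoothing. The major arcs are computed in Section~\ref{section:conclusion}, which proves Theorem~\ref{thm:mixing}. The functions $\Lambda$ and $\mu$ enter only in Section~\ref{section:completion}.

The use of residues modulo many primes as independent random variables in a binary problem is borrowed from Tao \cite{Tao}. The use of a high trace together with the locality of a graph on the integers is borrowed from Helfgott and Radziwi\l\l\ \cite{HR}. The moment computation is the standard one for a sum of independent random matrices, and the product formula of Section~\ref{section:conclusion} is that of \cite{DMRSS,DRS}. No result of these papers is needed.

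\section{Miscellaneous definitions and lemmas}

For an integer $J\ge1$ let
\[
  K_J(x)=\frac1J\sum_{0\le h<J}\e(hx),
  \qquad\text{so that}\qquad
  \abs{K_J(x)}\le\min\left(1,\frac1{2J\norm{x}}\right).
\]

\begin{lemma}\label{lemma:fejer}
  Let $0<\delta\le1$ and $U\ge1$, and let $(x_u)_{u\in\cU}$ be at most $2U$ real numbers. If $\norm{x_u}\le\delta/22$ for at least $\delta U$ indices $u$, then there is an integer $1\le k\le11/\delta$ such that $\abs{\sum_{u\in\cU}\e(kx_u)}\ge\delta U/5$.
\end{lemma}

\begin{proof}
  Let $J=\ceil{10/\delta}\le11/\delta$. Since $\abs{K_J(x)}\ge2/\pi$ for $\norm{x}\le1/(2J)$, we have
  \[
    \frac{2\delta U}5\le\sum_{u\in\cU}\abs{K_J(x_u)}^2
    =\sum_{\abs{k}<J}\frac1J\left(1-\frac{\abs{k}}J\right)\sum_{u\in\cU}\e(kx_u).
  \]
  The term $k=0$ is at most $\delta U/5$, and the weights add up to $1$.
\end{proof}

The next four lemmas are classical.

\begin{lemma}[Weyl]\label{lemma:weyl}
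  There is an absolute constant $C_0$ with the following property. Let $0<\eta<1/2$, let $\alpha,\beta\in\R$, and let $\cU\subset[1,Y]$ be an interval of integers. If $\abs{\sum_{u\in\cU}\e(\alpha u^2+\beta u)}\ge\eta Y$, then there is an integer $1\le r\le\eta^{-C_0}$ such that $\norm{r\alpha}\le\eta^{-C_0}Y^{-2}$ and $\norm{r\beta}\le\eta^{-C_0}Y^{-1}$.
\end{lemma}

\begin{proof}
  Write $\cU$ as the difference of two initial intervals and apply \cite[Proposition~4.3]{GT} in degree $2$.
\end{proof}

\begin{lemma}[van der Corput]\label{lemma:vdc}
  Let $f$ be a real function of class $C^2$ on an interval of length at most $Y$, where $Y\ge1$. If $f''\asymp\kappa>0$ on this interval, then the sum of $\e(f(u))$ over its integer points is $O(Y\kappa^{1/2}+\kappa^{-1/2})$.
\end{lemma}

\begin{proof}
  See \cite[Theorem~2.2]{GK}.
\end{proof}

\begin{lemma}\label{lemma:sieve}
  Let $y\ge2$ and $1<z\le Y^{1/2}$. An interval of length $Y$ contains $O(Y\log y/\log z)$ integers having no prime factor $q$ with $y<q\le z$.
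\end{lemma}

\begin{proof}
  This is trivial if $z\le y$. Otherwise it follows from the upper bound sieve \cite[Theorem~3.6]{MV} and the Mertens formula.
\end{proof}

\begin{lemma}[Siegel--Walfisz]\label{lemma:SW}
  Let $A>0$, $M\ge2$, $1\le r\le(\log M)^A$ and $\gcd(a,r)=1$. Then
  \[
    \Biggl|\sum_{m<M}\Lambda(m)\e\Bigl(\frac{am}r\Bigr)-\frac{\mu(r)}{\varphi(r)}M\Biggr|
    +\Biggl|\sum_{m<M}\mu(m)\e\Bigl(\frac{am}r\Bigr)\Biggr|
    \ll_A\frac{M}{(\log M)^{3A}}.
  \]
\end{lemma}

\begin{proof}
  Split the sums into residue classes modulo $r$ and use \cite[Corollary~5.29]{IK}.
\end{proof}

\section{Carry properties}\label{section:carry}

In this section and the next, $H$ is an integer such that
\begin{equation}\label{eq:condition-H}
  H\ge\max(H_0,11\lambda^2),\qquad H^{1000\lambda^3}\le B,
\end{equation}
where $H_0$ is a sufficiently large absolute constant. We often use without comment that $H^{125\lambda^3}\le B^{1/8}$. We fix an integer $u$ such that the set of primes
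\[
  \cQ_u=\{H<q\le2H:\ 1+qu\in\cI\}
\]
is not empty. For $q\in\cQ_u$ we always write $b=1+qu$. We have $B^{1/2}\le u$ and $B<b\le3Hu$.

\subsection{Reversal of polynomials}

Let $\cV$ be the additive group of the polynomials in $\Z[X]$ of degree at most $d$, and let $\abs{P}_1$ be the sum of the absolute values of the coefficients of $P$. For $s\in\Z$ we define linear maps from $\cV$ to itself by
\[
  \tau_sP=(1+sX)^dP\left(\frac{X}{1+sX}\right),\qquad
  \rho_sP=(1+sX)^dP\left(\frac{-X}{1+sX}\right).
\]
By considering monomials we see that
\begin{equation}\label{eq:norms}
  \max(\abs{\tau_sP}_1,\abs{\rho_sP}_1)\le(1+\abs{s})^d\abs{P}_1.
\end{equation}
On the reciprocal polynomial $P^*(Y)=Y^dP(1/Y)$ these maps act by
\[
  (\tau_sP)^*(Y)=P^*(Y+s),\qquad(\rho_sP)^*(Y)=(-1)^dP^*(-Y-s).
\]
Hence they are automorphisms of $\cV$, and
\begin{equation}\label{eq:dihedral}
  \rho_q\tau_s=\rho_{q-s},\qquad\rho_{q-s}\rho_q=\tau_{-s}.
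\end{equation}
The definition also gives, for $0\le j\le d$ and $0\le i<d$,
\begin{equation}\label{eq:rho-basis}
  \rho_q\bigl((1+qX)^j\bigr)=(1+qX)^{d-j},\qquad
  \rho_q\bigl(X(1+qX)^{d-1-i}\bigr)=-X(1+qX)^i.
\end{equation}
In particular, for $0\le m<b^\lambda$, the polynomial $D=\sum_j\varepsilon_j(m)(1+qX)^j$ satisfies
\begin{equation}\label{eq:digit-polynomial}
  D(u)=m,\qquad(\rho_qD)(u)=R_b(m),\qquad
  \max(\abs{D}_1,\abs{\rho_qD}_1)\le\lambda(3H)^\lambda u.
\end{equation}

\begin{lemma}\label{lemma:no-carry}
  Let $q\in\cQ_u$, $\Delta\in q^d\cV$ and $0\le m<b^\lambda$. Assume that $\abs{\Delta}_1\le\varepsilon_j(m)\le b-1-\abs{\Delta}_1$ for $0\le j\le d$. Then $0\le m+\Delta(u)<b^\lambda$ and
  \[
    R_b(m+\Delta(u))=R_b(m)+(\rho_q\Delta)(u).
  \]
\end{lemma}

\begin{proof}
  Let $\Delta=\sum_ka_kX^k$. Expanding $X^k=q^{-k}((1+qX)-1)^k$, we obtain $\Delta=\sum_{j=0}^dy_j(1+qX)^j$ with $y_j\in\Z$ and
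  \[
    \sum_j\abs{y_j}\le\sum_k\abs{a_k}(2/q)^k\le\abs{\Delta}_1.
  \]
  The digits of $m+\Delta(u)$ are therefore the integers $\varepsilon_j(m)+y_j$, and we conclude by \eqref{eq:rho-basis}.
\end{proof}

\subsection{Periodicity of the carries}

Let $\cD_q$ be the set of the polynomials of $\cV$ with coefficients in $\{0,\ldots,q^d-1\}$. It is a system of representatives of $\cV/q^d\cV$.

\begin{definition}
  Let $\cN_q$ be the set of the integers $n$ such that, for every $\Delta\in\cD_q$, we have $0\le n+\Delta(u)<b^\lambda$ and the $\lambda$ digits of $n+\Delta(u)$ lie in $[2B^{1/2},\,b-1-2B^{1/2}]$. For $n\in\cN_q$ and $\Delta\in\cD_q$ let
  \[
    \Phi_q(n,\Delta)=R_b(n+\Delta(u))-(\rho_q\Delta)(u).
  \]
  We extend $\Phi_q(n,\cdot)$ to $\cV$ by periodicity modulo $q^d\cV$.
\end{definition}

\begin{lemma}\label{lemma:periodicity}
  Let $q\in\cQ_u$.
  \begin{enumerate}
  \item[(i)] The set $\cN_q$ consists of all but $O(NB^{-1/3})$ of the integers $0\le n<b^\lambda$.
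  \item[(ii)] For every $\Delta\in\cV$, the map $n\mapsto\Phi_q(n,\Delta)$ is injective on $\cN_q$, with values in $[-N,2N]$.
  \item[(iii)] If $n\in\cN_q$, $\Delta\in\cV$ and $\abs{\Delta}_1\le B^{1/2}$, then $0\le n+\Delta(u)<b^\lambda$ and
    \[
      R_b(n+\Delta(u))=\Phi_q(n,\Delta)+(\rho_q\Delta)(u).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $0\in\cD_q$, the elements of $\cN_q$ satisfy $0\le n<b^\lambda$. For $\Delta\in\cD_q$ we have $0\le\Delta(u)\le2(qu)^d\le2b^d$. The number of the $0\le n<b^\lambda$ outside $\cN_q$ is thus at most
  \[
    2b^d+q^{d\lambda}\,\lambda\,(4B^{1/2}+2)\,b^d\ll B^{5/8}b^d\le NB^{-1/3},
  \]
  which proves (i).

  For (ii) we may assume that $\Delta\in\cD_q$. The injectivity follows from that of $R_b$, and the range from $\abs{(\rho_q\Delta)(u)}\le\abs{\Delta}_1b^d\le N$.

  For (iii) let $\Delta'\in\cD_q$ represent $\Delta$. Then $\Delta-\Delta'\in q^d\cV$ and $\abs{\Delta-\Delta'}_1\le2B^{1/2}$. It remains to apply Lemma~\ref{lemma:no-carry} to this polynomial and to $m=n+\Delta'(u)$.
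\end{proof}

\subsection{Averaging over the carries}

We introduce
\[
  \widetilde S_q(F,G)=\frac1{\abs{\cD_q}}\sum_{\Delta\in\cD_q}\sum_{n\in\cN_q}F(n)\,G(\Phi_q(n,\Delta)).
\]
For $0\le i<d$ let
\begin{equation}\label{eq:def-w}
  w_i=w_i(u)=u(b+1)b^i=u(2+qu)(1+qu)^i.
\end{equation}
Given an integer $1\le J\le H$, we define a smoothed version of $G$ by
\begin{equation}\label{eq:def-smoothing}
  G_{q,u}(n)=\frac1{J^d}\sum_{0\le h_0,\ldots,h_{d-1}<J}G\Bigl(n+\sum_{i<d}h_iw_i\Bigr).
\end{equation}

\begin{lemma}\label{lemma:smoothing}
  If $q\in\cQ_u$, $\abs{F}\le1$ and $\norm{G}_2^2\le N$, then
  \[
    \bigl|\widetilde S_q(F,G)\bigr|\le N^{1/2}\norm{G_{q,u}}_2+2N(\lambda J/H)^{1/2}.
  \]
\end{lemma}

\begin{proof}
  Fix integers $0\le h_0,\ldots,h_{d-1}<J$ and put
  \[
    w=\sum_{i<d}h_iw_i,\qquad\Delta_h=\sum_{i<d}h_iX(1+qX)^{d-1-i}\in\cV.
  \]
  Let $\Delta\in\cD_q$, $n\in\cN_q$ and $m=n+\Delta(u)$. Suppose that all the digits of $m$ are less than $b-Ju$. Adding $\Delta_h(u)$ to $m$ then adds $h_iu$ to the digit of index $d-1-i$ and creates no carry, so that
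  \[
    R_b(m+\Delta_h(u))=R_b(m)+\sum_{i<d}h_iub^{i+1}.
  \]
  By \eqref{eq:rho-basis} we have $(\rho_q\Delta_h)(u)=-\sum_ih_iub^i$. As $\abs{\Delta+\Delta_h}_1\le B^{1/2}$, Lemma~\ref{lemma:periodicity}(iii) gives
  \begin{equation}\label{eq:shift}
    \Phi_q(n,\Delta+\Delta_h)=\Phi_q(n,\Delta)+w.
  \end{equation}

  For each $\Delta$, our assumption on the digits fails for at most $\lambda Jub^d\le\lambda JN/H$ values of $n$. Both sides of \eqref{eq:shift} are injective functions of $n$. By the Cauchy--Schwarz inequality it follows that
  \[
    \sum_{n\in\cN_q}\bigl|G(\Phi_q(n,\Delta+\Delta_h))-G(\Phi_q(n,\Delta)+w)\bigr|
    \le2N(\lambda J/H)^{1/2}.
  \]
  The translation by $\Delta_h$ permutes $\cV/q^d\cV$. Averaging over $\Delta$, and then over the $h_i$, we get
  \[
    \bigl|\widetilde S_q(F,G)-\widetilde S_q(F,G_{q,u})\bigr|\le2N(\lambda J/H)^{1/2}.
  \]
  Finally $|\widetilde S_q(F,G_{q,u})|\le N^{1/2}\norm{G_{q,u}}_2$, again by injectivity and the Cauchy--Schwarz inequality.
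\end{proof}

\section{\texorpdfstring{Bound of $S_b(F,G)$ on average over $q$}{Bound on average over q}}\label{section:average-q}

We keep the assumptions of Section~\ref{section:carry}. Our goal is to transfer Lemma~\ref{lemma:smoothing} from $\widetilde S_q$ to $S_b$. We put $t=11\lambda^2$, so that $t\le H$.

\subsection{A graph of slow growth}

We consider the bipartite graph with vertex classes
\[
  \cL=\{1,\ldots,H\}\times\{0,\ldots,N-1\},\qquad
  \cR=\{1,\ldots,2H\}\times\{-N,\ldots,2N\},
\]
in which $(s,n)\in\cL$ is joined to $(q-s,\Phi_q(n,\Delta))\in\cR$ whenever $q\in\cQ_u$, $n\in\cN_q$ and $\Delta\in\cV$.

\begin{lemma}\label{lemma:growth}
  The walks of length $2t$ starting from a given vertex of $\cL$ have at most $H^t$ distinct endpoints.
\end{lemma}

\begin{proof}
  For $\abs{n}\le2N$ let $P_n$ be the polynomial of $\cV$ such that $P_n(u)=n$ and whose coefficients of degree less than $d$ lie in $\{0,\ldots,u-1\}$. Its coefficient of degree $d$ is $\lfloor n/u^d\rfloor$. Since $N\le4(3Hu)^\lambda$, we have
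  \[
    \abs{P_n}_1\le\lambda u+8(3H)^\lambda u.
  \]
  For $M\ge1$ let
  \[
    \cW(M)=\{W_1+uW_2:\ W_1,W_2\in\cV,\ \abs{W_1}_1\le M,\ \abs{W_2}_1\le M\}.
  \]
  We claim that, if $(s,n)\in\cL$ is joined to $(s',n')\in\cR$, then
  \begin{equation}\label{eq:edge}
    \tau_{-s}P_n-\rho_{s'}P_{n'}\in\cW(H^{4\lambda}).
  \end{equation}

  Write $s'=q-s$ and $n'=\Phi_q(n,\Delta)$ with $\Delta\in\cD_q$. Let $D$ be the polynomial attached to $m=n+\Delta(u)$ in \eqref{eq:digit-polynomial}. The polynomials
  \[
    E_1=P_n-(D-\Delta),\qquad E_2=P_{n'}-\rho_q(D-\Delta)
  \]
  vanish at $u$. By \eqref{eq:norms}, both $\abs{\Delta}_1$ and $\abs{\rho_q\Delta}_1$ are at most $\lambda(3H)^{2d}\le u$. Hence, for $k\in\{1,2\}$,
  \[
    \abs{E_k}_1\le(2\lambda+9)(3H)^\lambda u\le H^{2\lambda}(u-1).
  \]
  We can write $E_k=XE_k'-uE_k'$, where $E_k'\in\Z[X]$ has degree less than $d$. The triangle inequality gives $(u-1)\abs{E_k'}_1\le\abs{E_k}_1$, and therefore $E_k\in\cW(H^{2\lambda})$. By \eqref{eq:dihedral}, the left-hand side of \eqref{eq:edge} is equal to $\tau_{-s}E_1-\rho_{s'}E_2$. The claim now follows from \eqref{eq:norms}, because $2(3H)^dH^{2\lambda}\le H^{4\lambda}$.

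  If a walk of length $2t$ leads from $(s,n)$ to $(s_1,n_1)\in\cL$, then adding the relations \eqref{eq:edge} with alternating signs gives
  \[
    \tau_{-s}P_n-\tau_{-s_1}P_{n_1}\in\cW(2tH^{4\lambda}).
  \]
  The endpoint is determined by $s_1$ and by this polynomial. The number of endpoints is thus at most
  \[
    H\,(4tH^{4\lambda}+1)^{2\lambda}\le H\,(H^{5\lambda})^{2\lambda}\le H^t.\qedhere
  \]
\end{proof}

\subsection{The trace method}

For $q\in\cQ_u$ and $\Delta\in\cV$, let $M_q(\Delta)$ be the matrix with rows indexed by $\cL$ and columns indexed by $\cR$ whose entries are $1$ at the positions
\[
  \bigl((s,n),\ (q-s,\Phi_q(n,\tau_s\Delta))\bigr),\qquad 1\le s\le H,\quad n\in\cN_q,
\]
and $0$ elsewhere. By Lemma~\ref{lemma:periodicity}(ii) it has at most one nonzero entry in each row and in each column, so its operator norm is at most $1$. It depends only on $\Delta$ modulo $q^d\cV$, and we denote by $\widetilde M_q$ its mean value over $\cV/q^d\cV$.

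Given complex numbers $(\zeta_q)_{q\in\cQ_u}$ of modulus $1$, we put
\[
  Y_q(\Delta)=\zeta_q\bigl(M_q(\Delta)-\widetilde M_q\bigr),\qquad
  Y(\Delta)=\sum_{q\in\cQ_u}Y_q(\Delta).
\]

\begin{lemma}\label{lemma:trace}
  There is a polynomial $\Delta\in\cV$ with $\abs{\Delta}_1\le\lambda B^{1/3}$ such that $Y=Y(\Delta)$ satisfies
  \[
    \Tr\,(YY^*)^{2t}\le(5t)^{4t}H^{2t}\abs{\cL}.
  \]
\end{lemma}

\begin{proof}
  Let $Z=\lceil B^{1/3}\rceil$. We average over the polynomials $\Delta\in\cV$ with coefficients in $\{0,\ldots,Z-1\}$. The trace is the sum over $(q_1,\ldots,q_{4t})\in\cQ_u^{4t}$ of
  \begin{equation}\label{eq:word}
    \Tr\bigl(Y_{q_1}(\Delta)Y_{q_2}(\Delta)^*\cdots Y_{q_{4t-1}}(\Delta)Y_{q_{4t}}(\Delta)^*\bigr),
  \end{equation}
  and each of these terms has modulus at most $2^{4t}\abs{\cL}$.

  A tuple in which no prime occurs exactly once involves at most $2t$ distinct primes. There are at most $H^{2t}(2t)^{4t}$ such tuples.

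  Consider now a tuple in which some prime occurs exactly once. Let $m$ be the product of the $q^d$ over the distinct primes $q$ of the tuple, so that $m\le(2H)^{4td}\le H^{88\lambda^3}$. The quantity \eqref{eq:word} is a function on $\cV/m\cV$. By the Chinese remainder theorem this group is the product of the groups $\cV/q^d\cV$. The matrix $Y_q(\Delta)$ depends only on the component at $q$ and has mean zero, so \eqref{eq:word} has mean zero on $\cV/m\cV$. Apart from a proportion at most $\lambda m/Z$ of its elements, our set of polynomials is a disjoint union of complete systems of residues modulo $m\cV$. The average of \eqref{eq:word} therefore has modulus at most $2^{4t}\abs{\cL}\lambda m/Z$.

  There are at most $H^{4t}$ tuples of the second kind, and $H^{4t}\lambda m\le H^{111\lambda^3}\le Z$. The average of the trace is thus at most
  \[
    2^{4t}\abs{\cL}\bigl(H^{2t}(2t)^{4t}+1\bigr)\le(5t)^{4t}H^{2t}\abs{\cL}.\qedhere
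  \]
\end{proof}

Since $\abs{\cL}$ is much larger than $H^{2t}$, this gives no useful bound for the operator norm of $Y$. Lemma~\ref{lemma:growth} allows us to remove the factor $\abs{\cL}$ when $Y$ is tested against a bounded vector.

\begin{lemma}\label{lemma:bilinear}
  Let $Y$ be as in Lemma~\ref{lemma:trace}. For any $f\in\C^{\cL}$ with entries of modulus at most $1$ and any $g\in\C^{\cR}$, we have
  \[
    \bigl|f^{\mathsf T}Yg\bigr|\le5tH^{3/4}\abs{\cL}^{1/2}\norm{g}_2.
  \]
\end{lemma}

\begin{proof}
  Let $v=\overline f$. The matrix $Y$ is supported on the edges of our graph. By Lemma~\ref{lemma:growth}, the matrix $(YY^*)^t$ has at most $H^t\abs{\cL}$ nonzero entries, and the sum of their squared moduli is $\Tr\,(YY^*)^{2t}$. By the Cauchy--Schwarz inequality,
  \[
    \langle(YY^*)^tv,v\rangle\le\bigl(H^t\abs{\cL}\bigr)^{1/2}\bigl(\Tr\,(YY^*)^{2t}\bigr)^{1/2}
    \le(5t)^{2t}H^{3t/2}\abs{\cL}.
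  \]
  H\"older's inequality, applied in an orthonormal basis of eigenvectors of $YY^*$, gives
  \[
    \norm{Y^*v}_2^2=\langle YY^*v,v\rangle
    \le\norm{v}_2^{2-2/t}\langle(YY^*)^tv,v\rangle^{1/t}\le(5t)^2H^{3/2}\abs{\cL}.
  \]
  The result follows, since $|f^{\mathsf T}Yg|\le\norm{Y^*v}_2\norm{g}_2$.
\end{proof}

\subsection{Conclusion for a fixed value of \texorpdfstring{$u$}{u}}

\begin{proposition}\label{prop:average-q}
  Assume \eqref{eq:condition-H}, and let $1\le J\le H$ be an integer. If $\abs{F}\le1$ and $\norm{G}_2^2\le N$, then
  \[
    \sum_{q\in\cQ_u}\abs{S_{1+qu}(F,G)}
    \ll N^{1/2}\sum_{q\in\cQ_u}\norm{G_{q,u}}_2
    +HN\left(\frac{\lambda^2}{H^{1/4}}+\Bigl(\frac{\lambda J}H\Bigr)^{1/2}\right).
  \]
\end{proposition}

\begin{proof}
  Choose the $\zeta_q$ so that $\zeta_qS_b(F,G)=\abs{S_b(F,G)}$, and let $\Delta$ be given by Lemma~\ref{lemma:trace}. We define $f\in\C^{\cL}$ and $g\in\C^{\cR}$ by
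  \[
    f(s,n)=F\bigl(n+(\tau_s\Delta)(u)\bigr),\qquad
    g(s',n')=G\bigl(n'+(\rho_{s'}\Delta)(u)\bigr).
  \]
  Then $\norm{g}_2^2\le2HN$ and $\abs{\cL}=HN$, so Lemma~\ref{lemma:bilinear} gives
  \begin{equation}\label{eq:difference}
    \sum_{q\in\cQ_u}\zeta_q\bigl(f^{\mathsf T}M_q(\Delta)g-f^{\mathsf T}\widetilde M_qg\bigr)\ll\lambda^2H^{7/4}N.
  \end{equation}

  For $1\le s\le H$ we have $\abs{\tau_s\Delta}_1\le B^{1/2}$ by \eqref{eq:norms}, and $\rho_{q-s}\Delta=\rho_q\tau_s\Delta$ by \eqref{eq:dihedral}. Hence, by Lemma~\ref{lemma:periodicity}(iii),
  \[
    f^{\mathsf T}M_q(\Delta)g=\sum_{s=1}^H\sum_{n\in\cN_q}
    F\bigl(n+(\tau_s\Delta)(u)\bigr)\,G\bigl(R_b(n+(\tau_s\Delta)(u))\bigr).
  \]
  By Lemma~\ref{lemma:periodicity}(i), each inner sum is $S_b(F,G)$ with $O(NB^{-1/3})$ terms omitted. Bounding these terms by the Cauchy--Schwarz inequality, we obtain
  \begin{equation}\label{eq:actual}
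    f^{\mathsf T}M_q(\Delta)g=HS_b(F,G)+O(HNB^{-1/6}).
  \end{equation}

  Since $\tau_s$ permutes $\cV/q^d\cV$, the quantity $f^{\mathsf T}\widetilde M_qg$ is a sum of $H$ terms $\widetilde S_q(F',G')$, where $F'$ and $G'$ are translates of $F$ and $G$. The smoothing \eqref{eq:def-smoothing} commutes with translations, so Lemma~\ref{lemma:smoothing} gives
  \begin{equation}\label{eq:averaged}
    \bigl|f^{\mathsf T}\widetilde M_qg\bigr|\le HN^{1/2}\norm{G_{q,u}}_2+2HN(\lambda J/H)^{1/2}.
  \end{equation}
  We insert \eqref{eq:actual} and \eqref{eq:averaged} in \eqref{eq:difference} and divide by $H$. As $\abs{\cQ_u}\le H$ and $B^{-1/6}\le H^{-1/4}$, the proposition follows.
\end{proof}

\section{\texorpdfstring{Bound of $S_b(F,G)$ on average over $u$}{Bound on average over u}}\label{section:average-u}

For $Q,W\ge1$ we define the major arcs
\[
  \fM(Q,W)=\bigcup_{1\le r\le Q}\ \bigcup_{\substack{a\bmod r\\ \gcd(a,r)=1}}
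  \left\{\vartheta\in\R/\Z:\ \norm{\vartheta-\frac ar}\le\frac WN\right\}.
\]
Their measure is at most $2Q^2W/N$. For a prime $q$ we put
\[
  U=B/q,\qquad\cU=\{u\in\Z:\ 1+qu\in\cI\}\subset[1,2U].
\]

\subsection{A diophantine lemma}

The polynomials $w_i$ of \eqref{eq:def-w} have degree up to $\lambda$. By treating them one after another, we avoid any dependence of the exponents on $\lambda$.

\begin{lemma}\label{lemma:diophantine}
  There are absolute constants $0<\delta_0<1/2$ and $C_1\ge5$ with the following property. Let $0<\delta\le\delta_0$, $\lambda\le1/\delta$, $\delta^{-C_1}\le q\le B^{1/100}$ and $\vartheta\in\R$. Assume that at least $\delta U$ integers $u\in\cU$ satisfy
  \begin{equation}\label{eq:recurrence}
    \norm{\vartheta w_i(u)}\le\frac4{\delta^2q}\qquad\text{for all }0\le i<d.
  \end{equation}
  Then $\vartheta\in\fM(\delta^{-C_1},\delta^{-C_1})$.
\end{lemma}

\begin{proof}
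  Throughout, $\delta_0$ is taken sufficiently small. Note that $U\ge q^{99}$ and $q\ge\delta^{-5}$. Let $\cU'$ be the set of the $u\in\cU$ satisfying \eqref{eq:recurrence}.

  \emph{First step.} We have $w_0(u)=qu^2+2u$. By Lemma~\ref{lemma:fejer} there is an integer $1\le k\le11/\delta$ such that
  \[
    \Bigl|\sum_{u\in\cU}\e(kq\vartheta u^2+2k\vartheta u)\Bigr|\ge\frac{\delta U}5.
  \]
  We apply Lemma~\ref{lemma:weyl} with $Y=2U$ and $\eta=\delta/10$, and we multiply the integer it provides by $2k$. This gives an integer $r\ge1$ such that
  \[
    r\le\delta^{-C_2},\qquad\norm{r\vartheta}\le\delta^{-C_2}U^{-1},\qquad
    \norm{qr\vartheta}\le\delta^{-C_2}U^{-2},
  \]
  where $C_2>0$ depends only on $C_0$. We choose $C_1=C_2+5$.

  Let $\gamma=\norm{r\vartheta}$. It is enough to show that $\gamma\le\delta^{-C_1}/N$, and we may assume that $\gamma>0$. Since $q\gamma\le q^2/U<1/2$, we have $q\gamma=\norm{qr\vartheta}$. Put
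  \[
    \Gamma_i=\gamma UB^{i+1},\qquad\xi=\frac{4\delta^{-C_2-2}}q\le\delta^2.
  \]
  Then $\Gamma_0=q\gamma U^2\le\delta^{-C_2}\le U^{3/2}$. As the $w_i(u)$ are integers, \eqref{eq:recurrence} implies
  \begin{equation}\label{eq:recurrence-gamma}
    \norm{\gamma w_i(u)}\le\xi\qquad(u\in\cU',\ 0\le i<d).
  \end{equation}

  \emph{Second step.} Consider the real interval defined by $B\le1+qx\le(1+1/\lambda)B$, which contains $\cU$. On this interval $w_i(x)$ is a product of $i+2\le\lambda$ positive linear factors, each with logarithmic derivative $\asymp1/U$. Since $(1+1/\lambda)^\lambda<3$, we have there, with absolute constants,
  \begin{equation}\label{eq:derivatives}
    \gamma w_i\asymp\Gamma_i,\qquad
    \gamma w_i'\asymp\frac{(i+2)\Gamma_i}U,\qquad
    \gamma w_i''\asymp\frac{(i+2)^2\Gamma_i}{U^2}.
  \end{equation}

  Suppose that $\Gamma_i\le U^{3/2}$ for some $0\le i<d$. By \eqref{eq:recurrence-gamma} and Lemma~\ref{lemma:fejer}, followed by Lemma~\ref{lemma:vdc}, we have for some $1\le k\le11/\delta$
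  \[
    \frac{\delta U}5\le\Bigl|\sum_{u\in\cU}\e(k\gamma w_i(u))\Bigr|
    \ll\lambda(k\Gamma_i)^{1/2}+U\Gamma_i^{-1/2}.
  \]
  The first term on the right is $\ll\delta^{-3/2}U^{3/4}\le\delta^2U$ and can be absorbed on the left. Hence $\Gamma_i\ll\delta^{-2}$, with a constant independent of $i$. In particular $\Gamma_i\le q$, and so $\Gamma_{i+1}=qU\Gamma_i\le U^{3/2}$. By induction we conclude that
  \[
    \Gamma:=\Gamma_{d-1}\ll\delta^{-2}.
  \]

  \emph{Third step.} For $u\in\cU'$, the number $\gamma w_{d-1}(u)$ is within $\xi$ of an integer $m(u)\ge0$. Suppose that $m(u)\ge1$ for every $u\in\cU'$. By \eqref{eq:derivatives} there are then $O(\Gamma)$ possible values of $m(u)$, and each is taken $O(1+\xi U/\Gamma)$ times. This gives
  \[
    \delta U\le\abs{\cU'}\ll\Gamma+\xi U\ll\delta^2U,
  \]
  which is impossible. Therefore $m(u)=0$ for some $u\in\cU'$, and $\Gamma\ll\xi$ by \eqref{eq:derivatives}. Since $\Gamma=\gamma B^\lambda/q$, we obtain $\gamma\ll\delta^{-C_2-2}/N$, and thus $\gamma\le\delta^{-C_1}/N$.
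\end{proof}

\subsection{The minor arcs}

\begin{proposition}\label{prop:minor}
  There is an absolute constant $0<c<1$ with the following property. Let $\lambda\ge2$, $B\ge2$ and $Q\ge\lambda^{1/c}$. Assume that $\abs{F}\le1$, that $\norm{G}_2^2\le N$, and that $\widehat G=0$ almost everywhere on $\fM(Q,Q)$. Then
  \[
    \sum_{b\in\cB(Q)}\abs{S_b(F,G)}\ll Q^{-c}BN\log B.
  \]
\end{proposition}

\begin{proof}
  Let $c=1/(4C_1+4)$ and $\delta=Q^{-4c}$, so that $Q=\delta^{-C_1-1}$ and $\lambda\le\delta^{-1/4}$. In view of the trivial bound $\abs{S_b(F,G)}\le N$, we may assume that $\delta$ is smaller than any given absolute constant.

  Every $b\in\cB(Q)$ can be written as $1+qu$ with $q$ prime and $H<q\le2H$, where $H$ is a power of $2$ such that
  \[
    \delta^{-C_1}\le Q/2\le H\le B^{1/(1000\lambda^3)}.
  \]
  There are $O(\log B)$ such values of $H$, and they satisfy \eqref{eq:condition-H}. We fix one of them and take $J=\floor{\delta H}$. We sum the bound of Proposition~\ref{prop:average-q} over the at most $2B/H$ integers $u$ for which $\cQ_u$ is not empty. The contribution of $H$ is then
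  \begin{equation}\label{eq:contribution-H}
    \ll N^{1/2}\sum_{H<q\le2H}\sum_{u\in\cU}\norm{G_{q,u}}_2+\delta^{1/4}BN.
  \end{equation}

  For a given $q$, Parseval's formula gives
  \[
    \sum_{u\in\cU}\norm{G_{q,u}}_2^2
    =\int_0^1\bigl|\widehat G(\vartheta)\bigr|^2\sum_{u\in\cU}\prod_{i<d}\abs{K_J(\vartheta w_i(u))}^2\,\mathrm d\vartheta.
  \]
  We may restrict the integral to $\vartheta\notin\fM(Q,Q)$. By Lemma~\ref{lemma:diophantine}, fewer than $\delta U$ integers $u\in\cU$ then satisfy \eqref{eq:recurrence}. For the other $u$ the product is at most $\delta^2$, because $J\ge\delta q/4$. Hence the integral is $O(\delta UN)$, and by the Cauchy--Schwarz inequality
  \[
    \sum_{u\in\cU}\norm{G_{q,u}}_2\ll\delta^{1/2}UN^{1/2}\le\delta^{1/2}N^{1/2}B/H.
  \]
  Thus \eqref{eq:contribution-H} is $O(\delta^{1/4}BN)$, and $\delta^{1/4}=Q^{-c}$.
\end{proof}

\section{Conclusion on the bilinear sums}\label{section:conclusion}

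\subsection{The major arcs}

For $b\in\cI$ let
\[
  \mathcal E_b(\alpha,\beta)=\sum_{0\le n<b^\lambda}\e(\alpha n+\beta R_b(n)),\qquad
  V_b(\alpha)=\sum_{0\le n<b^\lambda}\e(\alpha n).
\]

\begin{lemma}\label{lemma:major}
  Let $2\le Q_1\le B^{1/10}$ and $b\in\cI$. Let $a'/r'$ and $a/r$ be reduced fractions with $1\le r,r'\le Q_1$, and let $\abs{\alpha},\abs{\beta}\le Q_1/N$. Then
  \[
    \mathcal E_b\left(\frac{a'}{r'}+\alpha,\frac ar+\beta\right)
    =\chi\,\frac{V_b(\alpha)V_b(\beta)}{b^\lambda}+O\left(\frac{Q_1^2N}B\right),
  \]
  where $\chi=1$ if $r\mid b^2-1$ and $a'/r'\equiv-ab^d/r\bmod1$, and $\chi=0$ otherwise.
\end{lemma}

\begin{proof}
  Let $\vartheta_j=a'b^j/r'+ab^{d-j}/r$. Summing over the digits, we see that the left-hand side is
  \[
    \prod_{j=0}^d\ \sum_{0\le k<b}\e\bigl(k(\vartheta_j+\alpha b^j+\beta b^{d-j})\bigr).
  \]

  We first check that $\chi=1$ if and only if all the $\vartheta_j$ are integers. The condition $\vartheta_0\in\Z$ means that $a'/r'\equiv-ab^d/r\bmod1$, and it implies $\vartheta_j\equiv ab^{d-j}(1-b^{2j})/r\bmod1$. These numbers are integers if $r\mid b^2-1$. Conversely, if they are integers, then $j=d$ gives $\gcd(r,b)=1$, and $j=1$ then gives $r\mid b^2-1$.

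  If $\chi=0$, then $\norm{\vartheta_j}\ge Q_1^{-2}$ for some $j$, while
  \[
    \bigl|\alpha b^j+\beta b^{d-j}\bigr|\le2Q_1/b\le Q_1^{-2}/2.
  \]
  The factor of index $j$ has modulus at most $Q_1^2$, so the product has modulus at most $Q_1^2b^d\le Q_1^2N/B$.

  If $\chi=1$, the product is $\mathcal E_b(\alpha,\beta)$. We have
  \[
    \alpha n+\beta R_b(n)=\alpha b^d\varepsilon_d(n)+\beta b^d\varepsilon_0(n)+O(Q_1/b).
  \]
  As $d\ge1$, the digits $\varepsilon_d(n)$ and $\varepsilon_0(n)$ vary independently, whence
  \[
    b^{-\lambda}\mathcal E_b(\alpha,\beta)=K_b(\alpha b^d)K_b(\beta b^d)+O(Q_1/b).
  \]
  The case $\beta=0$ reads $b^{-\lambda}V_b(\alpha)=K_b(\alpha b^d)+O(Q_1/b)$. The same holds for $V_b(\beta)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixing}}

Let $c$ be as in Proposition~\ref{prop:minor}, let $C=9/c$, and put $Q_1=Q^C$. We may assume that $\cB(Q_1)$ is not empty, so that $Q_1\le B^{1/8000}$. We may also assume that $F$ and $G$ vanish outside $\{0,\ldots,N-1\}$. Then $\norm{F}_2^2$, $\norm{G}_2^2$, $|\widehat F|$ and $|\widehat G|$ are at most $N$. We define $F_1,G_1\in\ell^2(\Z)$ by
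\[
  \widehat{F_1}=\widehat F\cdot\one_{\fM(Q_1,Q_1)},\qquad
  \widehat{G_1}=\widehat G\cdot\one_{\fM(Q,Q^6)}.
\]
By Parseval's formula $\norm{F-F_1}_2^2\le N$ and $\norm{G-G_1}_2^2\le N$. By Fourier inversion $\abs{G_1}\le2Q^8$.

Since $R_b$ is an involution, $S_b$ is symmetric, and
\[
  S_b(F,G)-S_b(F_1,G_1)=S_b(F,G-G_1)+S_b(G_1,F-F_1).
\]
We apply Proposition~\ref{prop:minor} to the pair $(F,G-G_1)$ with the parameter $Q$, and to the pair $(G_1/(2Q^8),F-F_1)$ with the parameter $Q_1$. As $\cB(Q_1)\subset\cB(Q)$ and $Q^8Q_1^{-c}=Q^{-1}$, this gives
\begin{equation}\label{eq:reduction-major}
  \sum_{b\in\cB(Q_1)}\abs{S_b(F,G)-S_b(F_1,G_1)}\ll Q^{-c}BN\log B.
\end{equation}

We now evaluate
\[
  S_b(F_1,G_1)=\int_{\fM(Q_1,Q_1)}\int_{\fM(Q,Q^6)}
  \widehat F(\alpha)\widehat G(\beta)\,\mathcal E_b(\alpha,\beta)\,\mathrm d\beta\,\mathrm d\alpha.
\]
Each of the two domains is a disjoint union of arcs of total measure at most $2Q_1^3/N$. The error term of Lemma~\ref{lemma:major} therefore contributes $O(Q_1^8N/B)$, which is $O(N/Q)$. The main term contributes
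\begin{multline*}
  \frac1{b^\lambda}\sum_{\substack{r\mid b^2-1\\ r\le Q}}\ \sideset{}{^*}\sum_{a\bmod r}
  \left(\int_{\abs{\alpha}\le Q_1/N}\widehat F\Bigl(-\frac{ab^d}r+\alpha\Bigr)V_b(\alpha)\,\mathrm d\alpha\right)\\
  \times\left(\int_{\abs{\beta}\le Q^6/N}\widehat G\Bigl(\frac ar+\beta\Bigr)V_b(\beta)\,\mathrm d\beta\right).
\end{multline*}
We have $\abs{V_b(\beta)}\le1/(2\norm{\beta})$ and $Q_1\ge Q^6$. By the Cauchy--Schwarz inequality and Parseval's formula, extending either integral to $[-1/2,1/2]$ changes it by $O(NQ^{-3})$. The completed integrals are
\[
  \sum_{0\le n<b^\lambda}F(n)\e\Bigl(\frac{ab^dn}r\Bigr)
  \qquad\text{and}\qquad
  \sum_{0\le m<b^\lambda}G(m)\e\Bigl(-\frac{am}r\Bigr).
\]
They have modulus at most $N$, and there are at most $Q^2$ pairs $(a,r)$. Hence
\[
  S_b(F_1,G_1)=T_b(F,G;Q)+O(N/Q)
\]
for every $b\in\cI$. Together with \eqref{eq:reduction-major}, this proves Theorem~\ref{thm:mixing}.

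\section{Completion of the proofs of the main results}\label{section:completion}

Let $E_{b,\lambda}(F)$ be the sum of the left-hand sides of \eqref{eq:arbitrary-Lambda} and \eqref{eq:arbitrary-mu}.

\begin{proposition}\label{prop:primes}
  For every $A>0$ there is a constant $C(A)\ge1$ with the following property. If $2\le\lambda\le\log B$, $y=(\log B)^{C(A)}$ and $\abs{F(n)}\le1$ for $0\le n<N$, then
  \[
    \sum_{b\in\cB(y)}E_{b,\lambda}(F)\ll_A\frac{BN}{(\log B)^A}.
  \]
\end{proposition}

\begin{proof}
  Let $Q=(\log B)^{A_1}$ with $A_1=C+2(A+3)/c$, and let $C(A)=CA_1$. We apply Theorem~\ref{thm:mixing} to the restrictions to $\{0,\ldots,N-1\}$ of $F$ and of $G=\Lambda/\log N$ or $G=\mu$. Since $\log N\ll(\log B)^2$, we may replace $S_b(F,\Lambda)$ and $S_b(F,\mu)$ by $T_b(F,\Lambda;Q)$ and $T_b(F,\mu;Q)$, with an admissible total error.

  We open the Ramanujan sums and apply Lemma~\ref{lemma:SW} to the sums over $m$. This gives $T_b(F,\mu;Q)\ll N/Q$. Since $c_r(b^dn)=c_r(n)$ for $r\mid b^2-1$, it also gives
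  \[
    T_b(F,\Lambda;Q)=\sum_{0\le n<b^\lambda}F(n)\sum_{\substack{r\mid b^2-1\\ r\le Q}}\frac{\mu(r)c_r(n)}{\varphi(r)}+O(N/Q).
  \]
  Without the condition $r\le Q$, the inner sum is
  \[
    \prod_{p\mid b^2-1}\left(1-\frac{c_p(n)}{p-1}\right)=\fS(b)\,\one_{\gcd(n,b^2-1)=1}.
  \]

  It remains to bound the terms with $r>Q$. For squarefree $r$ we have $\sum_{n\bmod r}\abs{c_r(n)}=2^{\omega(r)}\varphi(r)$, and the congruence $b^2\equiv1\bmod r$ has at most $2^{\omega(r)}$ solutions. Since $r<b^2\le b^\lambda$, these terms contribute, after summation over $b\in\cI$,
  \[
    \ll N\sum_{Q<r\le4B^2}\frac{4^{\omega(r)}}r\left(\frac Br+1\right)
    \ll BNQ^{-1/2}+N(\log B)^4,
  \]
  which is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arbitrary}}

We may assume that $x$ is large in terms of $A$ and that $L^3\le\log x$, since otherwise the statement is trivial. Let
\[
  A'=2A+4,\qquad y=(\log x)^{C(A')},\qquad z=x^{1/(2000L^3)}.
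\]
Let $\mathcal G$ be the set of the bases $x^{1/2}<b\le x$ such that $b-1$ has a prime factor $q$ with $y<q\le z$. By Lemma~\ref{lemma:sieve}, it contains all but $O(L^3x\log\log x/\log x)$ of the bases $b\le x$.

For each $2\le\lambda\le L$ we cover $\mathcal G$ by the intervals $\cI$ attached to the numbers $B=x^{1/2}(1+1/\lambda)^j\le x$ with $j\ge0$. The sum of these numbers is $O(\lambda x)$. For each of them we have $\lambda\le\log B$ and
\[
  \mathcal G\cap\cI\subset\cB\bigl((\log B)^{C(A')}\bigr).
\]
We apply Proposition~\ref{prop:primes} to $F/\log(N+3)$, noting that $\log(N+3)\ll(\log x)^2$. This gives
\[
  \sum_{b\in\mathcal G}\ \sum_{2\le\lambda\le L}\frac{E_{b,\lambda}(F)}{b^\lambda}
  \ll L^2x(\log x)^{2-A'}\le\frac{x}{(\log x)^{2A+1}}.
\]
For all but $O(x/\log x)$ of the $b\in\mathcal G$, the inner sum is therefore at most $(\log x)^{-2A}$. As $\log b^\lambda\le(\log x)^2$, this proves Theorem~\ref{thm:arbitrary}.

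\subsection{Proof of Theorem~\ref{thm:asymptotic}}

We may again assume that $x$ is large, that $L^3\le\log x$ and that $b>x^{1/2}$. Let $b$ be a base which is not exceptional in Theorem~\ref{thm:arbitrary} for $F=\Lambda$ and $A=1$. Let $2\le\lambda\le L$ and $\ell=\log b^\lambda$. The sum of $\Lambda(n)$ over the $n<b^\lambda$ with $\gcd(n,b^2-1)>1$ is $O(\ell^2)$. By \eqref{eq:arbitrary-Lambda} and the prime number theorem,
\begin{equation}\label{eq:weighted}
  \sum_{0\le n<b^\lambda}\Lambda(n)\Lambda(R_b(n))=\fS(b)\,b^\lambda\bigl(1+O(1/\ell)\bigr).
\end{equation}

There are $O(b^\lambda\ell^{-3})$ integers $0\le n<b^\lambda$ such that $n$ or $R_b(n)$ is a proper prime power or is at most $b^\lambda\ell^{-3}$. They contribute $O(b^\lambda/\ell)$ to \eqref{eq:weighted} and $O(b^\lambda\ell^{-3})$ to $\Theta(b,\lambda)$. The remaining integers have exactly $\lambda$ digits, since $\ell^3\le b$. Such an integer contributes $\ell^2(1+O(\ell^{-1}\log\ell))$ to \eqref{eq:weighted} if it is a reversible prime, and $0$ otherwise. As $\fS(b)\ge1$, this proves \eqref{eq:asymptotic}.

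For the last assertion we take $L=(\log x)^{1/3}/\log\log x$, which increases to infinity for large $x$. The number of exceptional bases $b\le x$ is then $O(x/(\log\log x)^2)$.

\subsection{Proof of Theorem~\ref{thm:almost-all-primes}}

We may assume that $x$ is large in terms of $A$. Let $B=x^{1/\lambda}$, so that $\log B\ge(\log x)^{3/4}\ge\lambda$ and $N\le4x$. For $b\in\cI$ we have $b\le2x^{1/\lambda}$ and $x<b^\lambda\le3x$. Every prime $3x/B\le p\le x$ therefore has exactly $\lambda$ digits in every base $b\in\cI$. Let $\mathcal A$ be the set of these primes for which there is no $b\in\cI$ such that $R_b(p)$ is a prime different from $p$. Since $x/B\ll x(\log x)^{-A}$, it is enough to bound $\abs{\mathcal A}$.

Let $A'=2A+1$ and $y=(\log B)^{C(A')}$. By Lemma~\ref{lemma:sieve}, the proportion of the elements of $\cI$ lying outside $\cB(y)$ is
\[
  \ll\frac{\lambda^3\log\log B}{\log B}\le\frac{\lambda^4\log\log x}{\log x}\le\frac1{(\log\log x)^3}.
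\]
Thus $\abs{\cB(y)}\ge B/(2\lambda)$. By Proposition~\ref{prop:primes} there is a base $b\in\cI$ such that
\[
  E_{b,\lambda}(\one_{\mathcal A})\ll\lambda x(\log B)^{-A'}\le x(\log x)^{-A}.
\]

If $p\in\mathcal A$ and $\Lambda(R_b(p))\ne0$, then $R_b(p)=p$ or $R_b(p)$ is a proper prime power. It follows that $S_b(\one_{\mathcal A},\Lambda)\ll x^{2/3}\log x$. On the other hand, the main term in \eqref{eq:arbitrary-Lambda} is at least $\abs{\mathcal A}-\omega(b^2-1)$. We conclude that
\[
  \abs{\mathcal A}\le\omega(b^2-1)+S_b(\one_{\mathcal A},\Lambda)+E_{b,\lambda}(\one_{\mathcal A})
  \ll x(\log x)^{-A},
\]
which proves Theorem~\ref{thm:almost-all-primes}.

\end{document}
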